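\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\eqd{\overset{\mathrm{d}}{=}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}

\title[Tails of the limiting Quicksort distribution]
{A short proof of the tail bounds for the limiting Quicksort distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Janson's bounds for the two tails of the limiting
Quicksort distribution. The main tool is the convexity of the cumulant
generating function. The proof also closes the $\ln\ln x$ gap between his
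upper and lower bounds in each tail.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Run Quicksort on a uniformly random permutation of $n$ keys, and let $X_n$
count the comparisons that it makes. R\'egnier \cite{Reg} and R\"osler
\cite{Ros} showed that $(X_n-\E X_n)/n$ has a limit $Z$ in distribution.
We need three facts about $Z$, all from \cite{Ros}: its mean is $0$;
$\E e^{tZ}<\infty$ for every real $t$; and
\begin{equation}\label{rec}
  Z\eqd UZ'+(1-U)Z''+g(U).
\end{equation}
Here $Z'$ and $Z''$ are copies of $Z$, the variable $U$ is uniform on
$(0,1)$, the three are independent, and
\begin{equation}\label{gh}
  g(u):=1+2h(u),\qquad h(u):=u\ln u+(1-u)\ln(1-u).
\end{equation}

Our subject is the decay of $\P(Z\le-x)$ and $\P(Z\ge x)$ as $x\to\infty$.
Put $\gamma:=(2-\frac1{\ln2})^{-1}$. A non-rigorous analysis by Knessl and
Szpankowski \cite{KS} predicts that, for some constant $c_0$,
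\begin{align*}
  \P(Z\le-x)&=\exp\bigl(-e^{\gamma x+c_0+o(1)}\bigr),\\
  \P(Z\ge x)&=\exp\bigl(-x\ln x-x\ln\ln x+(1+\ln2)x+o(x)\bigr).
\end{align*}
Janson \cite[Theorem 1.1]{J} proved that
\begin{gather}
  \exp\bigl(-e^{\gamma x+\ln\ln x+O(1)}\bigr)
  \le\P(Z\le-x)\le\exp\bigl(-e^{\gamma x+O(1)}\bigr),\label{J-}\\
  e^{-x\ln x-x\ln\ln x+O(x)}
  \le\P(Z\ge x)\le e^{-x\ln x+O(x)};\label{J+}
\end{gather}
the last of these four inequalities goes back to Fill and Janson \cite{FJ}.
Alsmeyer and Dyszewski \cite{AD} found the leading term of the right tail
for a general class of fixed-point equations. Fill and Hung extended
\eqref{J-}--\eqref{J+} to the density of $Z$ \cite{FH1}, and refined the
upper bound in \eqref{J+} to one that matches the prediction above and
several further terms \cite{FH2}.

We give a simpler proof of \eqref{J-}--\eqref{J+}, which yields them in the
following stronger form.

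\begin{theorem}\label{T}
With $\gamma=(2-\frac1{\ln2})^{-1}$, the following hold as $x\to\infty$.

\textup{(i)} The left tail satisfies
\begin{equation}\label{T-}
  \P(Z\le-x)=\exp\bigl(-e^{\gamma x+O(1)}\bigr).
\end{equation}

\textup{(ii)} The right tail satisfies
\begin{equation}\label{T+}
  \P(Z\ge x)=\exp\bigl(-x\ln x-x\ln\ln x+O(x)\bigr).
\end{equation}
\end{theorem}

Sections \ref{S:LL} and \ref{S:RL} contain the lower bounds, and Sections
\ref{S:LU} and \ref{S:RU} the upper bounds. Nothing about $Z$ is used beyond
the three facts listed above.

\begin{remark}
The main simplification is in the upper bounds. As in \cite{FJ,J,FH2}, they
come from Chernoff's inequality, so the task is to bound $\E e^{tZ}$. The
method of \cite[Lemmas 5.1 and 6.1]{J} and \cite{FH2} is to guess a
majorant, fit a free parameter on an initial interval, and exclude a first
crossing point by estimating an integral of the majorant. The integral is
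compared with a Gaussian one for the left tail, and is split into ranges
that are estimated separately for the right tail.

We work instead with $\ln\E e^{tZ}$ itself and use that it is convex. For
the left tail, it is then enough to look at one point of the integrand, and
no integral is estimated. For the right tail, no majorant has to be guessed:
one inequality bounds the increments of the function.
Two ingredients have precedents. The inequality \eqref{gkappa} is a weak
form of one in \cite[Section 5]{J}, and a piecewise linear bound like
\eqref{trap} is applied to a quadratic trial function in
\cite[proof of Theorem 4.1]{FJ}.
\end{remark}

\begin{remark}
The lower bounds use Janson's events: balanced splits for the left tail, and
very unbalanced splits for the right tail. Section \ref{S:RL} is his argument
\cite[Section 4]{J}, condensed. In Section \ref{S:LL} we change his argument
by letting the permitted imbalance shrink geometrically from one step to the
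next. This dispenses with the Taylor expansion and the tuning of a parameter
to $x$, and it removes the term $\ln\ln x$ from \eqref{J-}.
\end{remark}

\begin{remark}
Part (ii) is known, by \cite{J} and \cite{FH2} together. The lower bound in
part (i) is, to our knowledge, new. It settles the case of the distribution
function in the open problem at the end of \cite[Section~1]{FH2}. That
problem also concerns the density and its derivatives, which we do not treat.
\end{remark}

\section{Preliminaries}\label{S:prel}

Put $b:=2\ln2-1$ and $\kappa:=1/\gamma=b/\ln2$. On $[0,1]$, the function $g$
is continuous, convex and symmetric about $\frac12$; it decreases from
$g(0)=1$ to $g(\frac12)=-b$. Since $h\ge-\ln2$,
\begin{equation}\label{gkappa}
  g(u)-\kappa h(u)=1+h(u)/\ln2\ge0.
\end{equation}
Both $\P(Z\le0)$ and $\P(Z\ge0)$ are positive, because $\E Z=0$.

The function $K(t):=\ln\E e^{tZ}$ is finite and convex on $\mathbb R$, hence
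continuous, and $K(0)=0$. For real $t$, define
\begin{equation}\label{D}
  D_t(u):=K(t)-K(ut)-K\bigl((1-u)t\bigr),\qquad 0\le u\le1.
\end{equation}
Then $D_t$ is concave, symmetric about $\frac12$, and zero at both endpoints.
In particular, $D_t\ge0$. Take exponential moments in \eqref{rec}, condition
on $U$, and divide by $e^{K(t)}$. The result is
\begin{equation}\label{one}
  \int_0^1 e^{tg(u)-D_t(u)}\dd u=1.
\end{equation}

\section{Left tail, lower bound}\label{S:LL}

\begin{proof}[Proof of the lower bound in \eqref{T-}]
Write $p(x):=\P(Z\le-x)$. Convexity gives $g(u)\le-b+2|2u-1|$, so for
$0<\eps\le1$ the event $g(U)\le-b+\eps$ has probability at least $\eps/2$.
Intersecting it with $\{Z'\le-z,\ Z''\le-z\}$, we get from \eqref{rec}
\begin{equation}\label{square}
  p(z+b-\eps)\ge\tfrac12\eps\,p(z)^2,\qquad z\in\mathbb R.
\end{equation}
For $n\ge0$, let $x_n:=nb-1+2^{-n}$ and $q_n:=2^{-n-3}p(x_n)$. With $z=x_n$
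and $\eps=2^{-n-1}$, \eqref{square} says that $q_{n+1}\ge q_n^2$. Also
$q_0=p(0)/8\in(0,1)$. Given $x>0$, take $n:=\lceil(x+1)/b\rceil$. Then
$x_n\ge x$ and $2^n=e^{\gamma x+O(1)}$, so
\[
  p(x)\ge p(x_n)\ge q_n\ge q_0^{2^n}=\exp\bigl(-e^{\gamma x+O(1)}\bigr).
  \qedhere
\]
\end{proof}

\section{Right tail, lower bound}\label{S:RL}

\begin{proof}[Proof of the lower bound in \eqref{T+}]
Write $r(x):=\P(Z\ge x)$ and $c:=r(0)>0$. For large $x$, put
$\delta:=1/(x\ln x)$ and $s:=g(\delta)-\delta x=1-O(1/\ln x)$.
Let $0\le z\le x$. If $U\le\delta$, $Z'\ge0$ and $Z''\ge z$, then the
right-hand side of \eqref{rec} is at least $(1-\delta)z+g(\delta)\ge z+s$.
Thus
\begin{equation}
  r(z+s)\ge c\delta\,r(z),\qquad 0\le z\le x.
\end{equation}
Apply this $n:=\lceil x/s\rceil=x+O(x/\ln x)$ times, starting at $z=0$, to get
\[
  r(x)\ge r(ns)\ge c(c\delta)^n=\exp\bigl(-x\ln x-x\ln\ln x+O(x)\bigr).
  \qedhere
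\]
\end{proof}

\section{Left tail, upper bound}\label{S:LU}

\begin{lemma}\label{L-}
The function $M(t):=K(-t)/t-\kappa\ln t$, $t>0$, is bounded above on
$[1,\infty)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\frac12)$ such that $g>0$ outside $[\eta,1-\eta]$, and let
$t>0$. The integrand in \eqref{one}, with $-t$ in place of $t$, must be at
least $1$ at some $u\in(0,1)$. For this $u$,
\begin{equation}\label{point}
  0\le D_{-t}(u)\le-tg(u).
\end{equation}
Hence $g(u)\le0$, so $u\in[\eta,1-\eta]$. Moreover, by \eqref{point} and
\eqref{gkappa},
\[
  M(t)-uM(ut)-(1-u)M\bigl((1-u)t\bigr)
  =\frac{D_{-t}(u)}t+\kappa h(u)\le0.
\]
So $M(t)\le M(t')$, where $t'$ is one of $ut$ and $(1-u)t$, and thus
$\eta t\le t'\le(1-\eta)t$. From any $t>1$, finitely many such steps lead
into $[\eta,1]$, where the continuous function $M$ is bounded.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{T-}]
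Let $a:=\sup_{t\ge1}M(t)$, which is finite by Lemma \ref{L-}. For $x\ge a+1$,
Chernoff's inequality with $t:=e^{\gamma(x-a-1)}\ge1$ gives
\[
  \ln\P(Z\le-x)\le K(-t)-tx\le t(\kappa\ln t+a-x)=-t=-e^{\gamma x+O(1)}.
  \qedhere
\]
\end{proof}

\section{Right tail, upper bound}\label{S:RU}

\begin{lemma}\label{L+}
There is a constant $C>0$ such that $K(n)\le Ce^n/n$ for all integers
$n\ge1$.
\end{lemma}

\begin{proof}
For $n\ge2$, let $d_n:=D_n(1/n)=K(n)-K(n-1)-K(1)$. We claim that
$d_n\le3e^n/n$. Since $e^y\ge y^2$ for $y\ge0$, we may assume that
$d_n\ge n$, and then $e^{d_n}\ge nd_n$. By concavity and symmetry,
\begin{equation}\label{trap}
  D_n(u)\ge d_n\min\{nu,\;n(1-u),\;1\}.
\end{equation}
The claim now follows from \eqref{one} and $g\le1$:
\[
  e^{-n}\le\int_0^1e^{-D_n(u)}\dd u
  \le\frac2{nd_n}+e^{-d_n}\le\frac3{nd_n}.
\]
Finally, $K(n)=nK(1)+\sum_{j=2}^nd_j$, and
$\sum_{j=2}^ne^j/j=O(e^n/n)$ because each term is at least $e/2$ times the
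previous one.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{T+}]
For $x\ge e$, let $n:=\lceil\ln(x\ln x)\rceil$. Then $e^n\le ex\ln x$ and
$n\ge\ln x$, so Lemma \ref{L+} gives $K(n)\le Cex$. By Chernoff's inequality,
\[
  \ln\P(Z\ge x)\le K(n)-nx\le-x\ln x-x\ln\ln x+Cex.
  \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{AD}
G. Alsmeyer and P. Dyszewski,
Thin tails of fixed points of the nonhomogeneous smoothing transform.
\emph{Stochastic Process. Appl.} \textbf{127} (2017), 3014--3041.

\bibitem{FH1}
J. A. Fill and W.-C. Hung,
On the tails of the limiting QuickSort density.
\emph{Electron. Commun. Probab.} \textbf{24} (2019), no. 7, 1--11.

\bibitem{FH2}
J. A. Fill and W.-C. Hung,
QuickSort: improved right-tail asymptotics for the limiting distribution,
and large deviations.
\emph{Electron. J. Probab.} \textbf{24} (2019).
References are to \texttt{arXiv:1903.07775}.

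\bibitem{FJ}
J. A. Fill and S. Janson,
Approximating the limiting Quicksort distribution.
\emph{Random Struct. Alg.} \textbf{19} (2001), 376--406.

\bibitem{J}
S. Janson,
On the tails of the limiting Quicksort distribution.
\emph{Electron. Commun. Probab.} \textbf{20} (2015), no. 81, 1--7.

\bibitem{KS}
C. Knessl and W. Szpankowski,
Quicksort algorithm again revisited.
\emph{Discrete Math. Theor. Comput. Sci.} \textbf{3} (1999), 43--64.

\bibitem{Reg}
M. R\'egnier,
A limiting distribution for quicksort.
\emph{RAIRO Inform. Th\'eor. Appl.} \textbf{23} (1989), 335--343.

\bibitem{Ros}
U. R\"osler,
A limit theorem for ``Quicksort''.
\emph{RAIRO Inform. Th\'eor. Appl.} \textbf{25} (1991), 85--100.

\end{thebibliography}

\end{document}
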